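\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Vanishing viscosity for MFGs by the heat kernel]{A Heat Kernel Proof of the Vanishing Viscosity Rate for Mean Field Games with Local Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We revisit the theorem of Tang and Zhang on the vanishing viscosity rate for mean field games with a local coupling. Running the heat flow for a duration that is affine in time converts one viscosity into another exactly. This gives a short proof from the definition of weak solutions. Their density estimate follows under the same hypotheses, with the rate $\nu^{1/2}$ in every dimension, and with the rate $\nu$ for $C^{1,1}$ data. Their gradient estimate follows with the same rates, but with the weight $\min\{m,m_\nu\}$ in place of $m$. An example shows that with the weight $m$ it is false, if the constant is to depend only on the constants in the hypotheses.
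\end{abstract}
\maketitle

\section{Introduction}

Mean field games (MFGs), due to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}, model equilibria among a continuum of small players. If the players are subject to noise of intensity $\nu\ge0$, their value $u_\nu$ and density $m_\nu$ solve
\begin{equation}\label{mfg}
\left\{\begin{aligned}
&-\partial_tu_\nu-\nu\Delta u_\nu+H(x,Du_\nu)=f(x,m_\nu),\\
&\partial_tm_\nu-\nu\Delta m_\nu-\nabla\cdot(m_\nu D_pH(x,Du_\nu))=0,\\
&m_\nu(0)=\bar m,\qquad u_\nu(T)=\bar u
\end{aligned}\right.
\end{equation}
in $\Omega:=(0,T)\times\T^d$. We take $f$ to be local, that is, a function of the number $m_\nu(t,x)$. We ask how fast $(u_\nu,m_\nu)$ approaches $(u,m):=(u_0,m_0)$.

Weak solutions and their convergence were obtained by Cardaliaguet, Graber, Porretta and Tonon \cite{CGPT}. The first rate is the main theorem of Tang and Zhang \cite[Theorem 4.3]{TZ}. Let $H$ grow like $|p|^r$ and $f$ like $m^{q-1}$, and put $\beta:=\max\{\frac{q'r'}{q'+r'},1\}(d+1)-d\ge1$. Under the hypotheses of Section \ref{S2}, their theorem asserts that
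\begin{align}
\iint_\Omega|J_2(x,m_\nu)-J_2(x,m)|^2&\le C\nu^{\frac1{1+\beta}},\label{TZm}\\
\iint_\Omega|J_1(x,Du_\nu)-J_1(x,Du)|^2\,m&\le C\nu^{\frac1{1+\beta}}.\label{TZu}
\end{align}
In the model case, $J_2=m^{q/2}$ and $J_1=|p|^{r/2-1}p$. The later papers \cite{CG,YDT} treat nonlocal couplings, which we do not consider. We know of no other proof in the local case.

The proof in \cite{TZ} mollifies a minimizing sequence of the dual problem and bounds its Laplacian in $L^{q'}$, which is how $d$ enters. Its Step 4 then applies \cite[Lemma 4.1]{TZ} to a viscous subsolution and the inviscid density. That lemma requires equal viscosities, so the term $\nu\iint m\Delta u_\nu$ is left out. (We refer throughout to the arXiv version, and have not compared it with the journal version.)

Our results are as follows.
\begin{enumerate}
\item[(a)] {\bf Densities}. We prove \eqref{TZm} under the same hypotheses, with exponent $\frac12\ge\frac1{1+\beta}$ for all $d,q,r$ (Theorem \ref{main}). In particular, the phase transition at $\frac1q+\frac1r=1$ asked about in \cite[Section 8]{TZ} does not occur. For $C^{1,1}$ data the exponent is $1$.

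\item[(b)] {\bf Gradients}. The same proof gives \eqref{TZu} with these exponents and the weight $\min\{m,m_\nu\}$. The weight $m$ can be kept if $u_\nu$ is smoothed at scale $\sqrt\nu$, or if $Dm\in L^{r'}$ (Proposition \ref{keep}).

\item[(c)] {\bf The weight $m$}. We do \emph{not} prove \eqref{TZu} as stated. Theorem \ref{example} shows that it cannot hold with a constant that depends only on the constants in the hypotheses, which is the kind of constant produced in \cite{TZ}. The data in that example vary with $\nu$. It does not exclude a constant that depends on finer features of the data.
\end{enumerate}

The proof rests on one observation. If $\rho$ solves a Fokker--Planck equation with viscosity $\lambda$, then $e^{(\sigma+(\kappa-\lambda)t)\Delta}\rho(t)$ solves one with viscosity $\kappa$. Testing against it leaves no second order term to estimate. We need no minimizing sequence, duality theorem or convolution inequality.

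The ingredients have precedents. Time-dependent heat smoothing of a curve of densities is used by Baradat and Monsaingeon \cite{BM} for the Schr\"odinger problem. It is the Eulerian form of adding noise to deterministic trajectories, as in small noise control \cite{F}. Keeping the defects in Fenchel's inequality comes from \cite{B,PS}, and is also used in \cite{GM,TZ}. Testing each equation with the other density is the uniqueness argument of \cite{LL}, and keeping two space variables is in the spirit of \cite{K}.

Section \ref{S2} fixes the setting and gives an a priori bound. Section \ref{S3} proves the main theorem. Section \ref{S4}, on which that proof does not depend, concerns the weight $m$. Section \ref{S5} lists open problems.

\section{Assumptions and Preliminaries}\label{S2}

Let $q,r>1$ have conjugate exponents $q',r'$. Put $F(x,a):=\int_0^af(x,s)\,ds$ for $a\ge0$, and $F:=+\infty$ for $a<0$. A star denotes the Legendre transform in the second variable. The Fenchel gaps
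\begin{align*}
\Gamma_H(x,p,\xi)&:=H(x,p)+H^*(x,\xi)-p\cdot\xi,\\
\Gamma_F(x,a,\alpha)&:=F(x,a)+F^*(x,\alpha)-a\alpha
\end{align*}
are nonnegative. They vanish when $\xi=D_pH(x,p)$ and $\alpha=f(x,a)$, respectively. The hypotheses of \cite{TZ} are these.
\begin{itemize}
\item[(H1)] $f$ is continuous and strictly increasing in $a$, with $f(x,0)=0$ and $C_0^{-1}a^{q-1}-C_0\le f(x,a)\le C_0a^{q-1}+C_0$.
\item[(H2)] $H$ and $D_pH$ are continuous, $H$ is strictly convex in $p$, and $C_0^{-1}|p|^r-C_0\le H(x,p)\le C_0|p|^r+C_0$.
\item[(H3)] $\bar u\in C^2(\T^d)$, and $\bar m\in C^1(\T^d)$ is a probability density.
\item[(H4)] $|F(x+z,a)-F(x,a)|\le C_0(1+a^q)|z|$, and for $|z|<\sigma\le1$,
\[H\Big(x+z,\frac p{1+C_1\sigma}\Big)\le\frac{H(x,p)}{1+C_1\sigma}+C_2\sigma.\]
\item[(H5-1)] $\Gamma_H(x,p,\xi)\ge c_0|J_1(x,p)-J_1^*(x,\xi)|^2$ for some maps $J_1,J_1^*$.
\item[(H5-2)] $\Gamma_F(x,a,\alpha)\ge c_0|J_2(x,a)-J_2^*(x,\alpha)|^2$ for some maps $J_2,J_2^*$.
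\end{itemize}
We add one optional hypothesis.
\begin{itemize}
\item[(H4$^+$)] $|D^2\bar m|\le C_0$, $|D_x^2F|\le C_0(1+a^q)$ and $|D_x^2H^*|\le C_0(1+|\xi|^{r'})$, in the sense of distributions.
\end{itemize}
Set $\gamma:=1$ if (H4$^+$) is assumed, and $\gamma:=\frac12$ otherwise. The letters $c,C$ denote positive \emph{structural} constants. These depend only on $d$, $T$, $q$, $r$, $C_0$, $C_1$, $C_2$, $c_0>0$, $\|\bar u\|_{C^2}$ and $\|\bar m\|_{C^1}$.

By (H1) and (H2), $F$ and $H^*$ grow like $a^q$ and $|\xi|^{r'}$. Taking Legendre transforms in (H4) gives $H^*(x,\xi)\le(1+C_1\sigma)(H^*(x+z,\xi)+C_2\sigma)$. Therefore
\begin{equation}\label{lip}
|H^*(x+z,\xi)-H^*(x,\xi)|\le C\min\{|z|,1\}(1+|\xi|^{r'}).
\end{equation}
Let $G_s(z):=(4\pi s)^{-d/2}e^{-|z|^2/4s}$, and let $P_sh(x):=\int_{\R^d}G_s(z)h(x+z)\,dz$ be the heat semigroup. We have $\|P_sh-h\|_\infty\le C\sqrt s\,\|Dh\|_\infty$ and $\|P_sh-h\|_\infty\le Cs\|D^2h\|_\infty$. Hence, for fixed $\xi$ and $a$,
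\begin{equation}\label{heat}
\frac{|P_sH^*-H^*|}{1+|\xi|^{r'}}+\frac{|P_sF-F|}{1+a^q}+|P_s\bar u-\bar u|+|P_s\bar m-\bar m|\le Cs^\gamma.
\end{equation}

\subsection{Weak solutions}
A \emph{$\nu$-flow} is a pair $(\rho,b)$ with $\rho\ge0$ and
\[
\E(\rho,b):=1+\iint_\Omega\big(\rho^q+\rho|b|^{r'}\big)<\infty
\]
that solves $\partial_t\rho-\nu\Delta\rho-\nabla\cdot(\rho b)=0$, $\rho(0)=\bar m$, in distributions. Then $t\mapsto\rho(t)$ is a weakly continuous curve of probability measures.

A \emph{$\nu$-subsolution} is a pair $(\phi,\alpha)$ with $\phi\in L^1(\Omega)$, $D\phi\in L^r(\Omega)$ and $0\le\alpha\in L^{q'}(\Omega)$ such that
\begin{equation}\label{sub}
\langle\phi(0),\zeta(0)\rangle+\iint_\Omega\big(\phi\,\partial_t\zeta+\nu D\phi\cdot D\zeta+(H(x,D\phi)-\alpha)\zeta\big)\le\int_{\T^d}\bar u\,\zeta(T)
\end{equation}
for all $0\le\zeta\in C^1(\overline\Omega)$ that vanish near $t=0$, where the first term is read as zero.

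For $0\le h\in C^1(\T^d)$, the function $t\mapsto\int\phi(t)h$ is then nondecreasing up to an absolutely continuous term. Its limit at $t=0$ defines $\langle\phi(0),h\rangle\in[-\infty,\infty)$, and \eqref{sub} holds for $\zeta=h$. If $\phi$ is bounded below, then $\phi(0)$ is a distribution bounded below, hence a finite measure. In that case \eqref{sub} holds for all $0\le\zeta\in C^1(\overline\Omega)$. Put
\begin{align*}
\B(\rho,b)&:=\iint_\Omega\big(\rho H^*(x,b)+F(x,\rho)\big)+\int_{\T^d}\bar u\,d\rho(T),\\
\A(\phi,\alpha)&:=\iint_\Omega F^*(x,\alpha)-\langle\phi(0),\bar m\rangle.
\end{align*}

\begin{definition}
Write $v_\nu:=D_pH(x,Du_\nu)$ and $\alpha_\nu:=f(x,m_\nu)$. The pair $(u_\nu,m_\nu)$ is a weak solution of \eqref{mfg} if $(m_\nu,v_\nu)$ is a $\nu$-flow, $(u_\nu,\alpha_\nu)$ is a $\nu$-subsolution, and
\begin{equation}\label{energy}
\iint_\Omega m_\nu\big(\alpha_\nu+H^*(x,v_\nu)\big)+\int_{\T^d}\bar u\,dm_\nu(T)=\langle u_\nu(0),\bar m\rangle.
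\end{equation}
\end{definition}

This is the definition of \cite{CGPT,TZ}, without their extra integrability of $u_\nu$, which we do not need. Write $v:=v_0$ and $\B_\nu:=\B(m_\nu,v_\nu)$. Since $\Gamma_F(x,m_\nu,\alpha_\nu)=0$, the identity \eqref{energy} says that $\A(u_\nu,\alpha_\nu)=-\B_\nu$.

\begin{lemma}\label{apriori}
Assume {\rm(H1)--(H3)}, and let $(u_\nu,m_\nu)$ be a weak solution with $\nu\in[0,1]$. Put $\underline u:=-\|\bar u\|_\infty-C_0(T-t)$ and $\phi_\nu:=\max\{u_\nu,\underline u\}$. Then $(\phi_\nu,\alpha_\nu)$ is a $\nu$-subsolution, $\A(\phi_\nu,\alpha_\nu)\le-\B_\nu$, and
\[
\E(m_\nu,v_\nu)+\|D\phi_\nu\|_{L^r(\Omega)}+\|\phi_\nu(0)\|_{\mathcal M}\le C,
\]
where $\|\cdot\|_{\mathcal M}$ is the total variation norm.
\end{lemma}

\begin{proof}
Let $\Phi\le(\cdot)_+$ be smooth and convex with $0\le\Phi'\le1$. Put $\phi:=\underline u+\Phi(u_\nu-\underline u)$ and $\vartheta:=\Phi'(u_\nu-\underline u)$. Extend $u_\nu$ by $\bar u$ for $t>T$, mollify, apply the chain rule and pass to the limit. This gives $\phi(T)\le\bar u$ and
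\[
-\partial_t\phi-\nu\Delta\phi\le\vartheta\big(\alpha_\nu-H(x,Du_\nu)\big)-(1-\vartheta)C_0\le\alpha_\nu-H(x,D\phi).
\]
The second inequality uses $\alpha_\nu\ge0$, $H(x,0)\le C_0$ and convexity. Letting $\Phi\to(\cdot)_+$ proves the first claim. The second follows from $\phi_\nu\ge u_\nu$.

Now take $\zeta=1+\bar m$ in \eqref{sub}, a choice borrowed from \cite{TZ}. By (H1), (H2) and Young's inequality,
\[
\langle\phi_\nu(0),1\rangle+\langle\phi_\nu(0),\bar m\rangle+c\iint_\Omega|D\phi_\nu|^r\le C+C\iint_\Omega m_\nu^{q-1}.
\]
By \eqref{energy}, the second term is at least $c\,\E(m_\nu,v_\nu)-C$, and this absorbs the integral on the right. Since $\phi_\nu(0)\ge-C$, all three bounds follow.
\end{proof}

\section{Vanishing Viscosity Limit}\label{S3}

The following lemma compares a subsolution and a flow with different viscosities.

\begin{lemma}\label{key}
Assume {\rm(H1)--(H4)}. Let $(\phi,\alpha)$ be a $\kappa$-subsolution with $\phi$ bounded below, and let $(\rho,b)$ be a $\lambda$-flow. Suppose that $s(t):=\sigma+(\kappa-\lambda)t>0$ on $[0,T]$. With $\rho$ and $b$ evaluated at $(t,x)$, put
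\[
\mathcal G(t,x,z):=\rho\,\Gamma_H\big(x+z,D\phi(t,x+z),b\big)+\Gamma_F\big(x+z,\rho,\alpha(t,x+z)\big)\ge0.
\]
Then
\[
\iint_\Omega\int_{\R^d}G_{s(t)}(z)\,\mathcal G\,dz\le\B(\rho,b)+\A(\phi,\alpha)+C(\max s)^\gamma\big(\E(\rho,b)+\|\phi(0)\|_{\mathcal M}\big).
\]
\end{lemma}

\begin{proof}
Put $\zeta(t):=P_{s(t)}\rho(t)$ and $j(t):=P_{s(t)}(\rho b)(t)$. Then
\begin{equation}\label{convert}
\partial_t\zeta=(\kappa-\lambda)\Delta\zeta+\lambda\Delta\zeta+\nabla\cdot j=\kappa\Delta\zeta+\nabla\cdot j.
\end{equation}

We check that $\zeta$ may be used in \eqref{sub}. It is nonnegative, and it is continuous on $\overline\Omega$ together with its space derivatives. Since $\|\rho b(t)\|_{L^1}^{r'}\le\int\rho|b|^{r'}dx$, the function $\partial_t\zeta$ lies in $L^{r'}(\Omega)$, and it has zero mean in $x$. Also $\phi-\int\phi\,dx\in L^r(\Omega)$ by Poincar\'e's inequality. So \eqref{sub} extends to $\zeta$ by mollification in time.

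By \eqref{convert}, the two viscous terms in \eqref{sub} cancel. Writing out the convolutions, we are left with
\begin{multline*}
\iint_\Omega\int_{\R^d}G_{s(t)}(z)\,\rho\,\Big[H\big(x+z,D\phi(t,x+z)\big)-b\cdot D\phi(t,x+z)-\alpha(t,x+z)\Big]dz\\
\le\int_{\T^d}P_{s(T)}\bar u\,d\rho(T)-\langle\phi(0),P_\sigma\bar m\rangle.
\end{multline*}
Add to both sides
\[
\iint_\Omega\int_{\R^d}G_{s(t)}(z)\Big[\rho H^*(x+z,b)+F(x+z,\rho)+F^*\big(x+z,\alpha(t,x+z)\big)\Big]dz.
\]
The left side becomes the integral of $G_{s(t)}\mathcal G$. The right side becomes $\B(\rho,b)+\A(\phi,\alpha)$, except that $H^*$, $F$, $\bar u$ and $\bar m$ are smoothed by the heat semigroup. Now apply \eqref{heat}.
\end{proof}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)}. Let $(u_\nu,m_\nu)$ and $(u,m)$ be weak solutions of \eqref{mfg} with viscosities $\nu\in(0,1]$ and $0$. Then $|\B_\nu-\B_0|\le C\nu^\gamma$. Under {\rm(H5-2)},
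\[
\iint_\Omega|J_2(x,m_\nu)-J_2(x,m)|^2\le C\nu^\gamma,
\]
and under {\rm(H5-1)},
\[
\iint_\Omega|J_1(x,Du_\nu)-J_1(x,Du)|^2\min\{m,m_\nu\}\le C\nu^\gamma.
\]
Here $\gamma=\frac12$, or $\gamma=1$ if {\rm(H4$^+$)} also holds.
\end{theorem}

\begin{proof}
{\bf Step 1}. For $\kappa,\lambda\in\{0,\nu\}$, apply Lemma \ref{key} to $(\phi_\kappa,\alpha_\kappa)$ and $(m_\lambda,v_\lambda)$ with $\sigma=2\nu T$. Then $\nu T\le s(t)\le3\nu T$, so $G_{s(t)}\ge3^{-d/2}G_{\nu T}$. Let $I_{\kappa\lambda}\ge0$ denote the integral of $G_{\nu T}\,\mathcal G$ for this choice. By Lemma \ref{apriori},
\[
3^{-d/2}I_{\kappa\lambda}\le\B_\lambda-\B_\kappa+C\nu^\gamma.
\]
The cases $(\kappa,\lambda)=(0,\nu)$ and $(\nu,0)$ give $|\B_\nu-\B_0|\le C\nu^\gamma$. Hence
\begin{equation}\label{three}
I_{00}+I_{0\nu}+I_{\nu0}\le C\nu^\gamma.
\end{equation}

{\bf Step 2}. The integrals $I_{00}$ and $I_{0\nu}$ compare the two flows with the same subsolution, which we now eliminate. Since $H^*$ is the Legendre transform of $H$,
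\[
\Theta_H(x,\xi,\xi'):=\inf_p\big[\Gamma_H(x,p,\xi)+\Gamma_H(x,p,\xi')\big]=H^*(x,\xi)+H^*(x,\xi')-2H^*\big(x,\tfrac{\xi+\xi'}2\big).
\]
In the same way,
\[
\Theta_F(x,a,a'):=\inf_\alpha\big[\Gamma_F(x,a,\alpha)+\Gamma_F(x,a',\alpha)\big]=F(x,a)+F(x,a')-2F\big(x,\tfrac{a+a'}2\big).
\]
With $m,m_\nu,v,v_\nu$ evaluated at $(t,x)$, it follows that
\[
I_{00}+I_{0\nu}\ge\iint_\Omega\int_{\R^d}G_{\nu T}(z)\Big[\min\{m,m_\nu\}\,\Theta_H(x+z,v,v_\nu)+\Theta_F(x+z,m,m_\nu)\Big]dz.
\]
By \eqref{heat}, replacing $x+z$ by $x$ changes the right side by at most $C\nu^\gamma(\E(m,v)+\E(m_\nu,v_\nu))$. So \eqref{three} and Lemma \ref{apriori} yield
\begin{equation}\label{mid}
\iint_\Omega\Big[\min\{m,m_\nu\}\,\Theta_H(x,v,v_\nu)+\Theta_F(x,m,m_\nu)\Big]\le C\nu^\gamma.
\end{equation}

{\bf Step 3}. Under (H5-2), the triangle inequality gives
\[
\Theta_F(x,m,m_\nu)\ge\tfrac{c_0}2|J_2(x,m)-J_2(x,m_\nu)|^2.
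\]
Under (H5-1), it gives $\Theta_H(x,v,v_\nu)\ge\frac{c_0}2|J_1^*(x,v)-J_1^*(x,v_\nu)|^2$. Moreover, $J_1^*(x,v_\lambda)=J_1(x,Du_\lambda)$, because $\Gamma_H(x,Du_\lambda,v_\lambda)=0$. Both estimates now follow from \eqref{mid}.
\end{proof}

\section{The Weight in the Gradient Estimate}\label{S4}

We first give two ways to keep the weight $m$. They are stated for $\phi_\nu$. This equals $u_\nu$ whenever $u_\nu\ge\underline u$, as is the case for the solutions constructed in \cite{TZ}.

\begin{proposition}\label{keep}
In the setting of Theorem \ref{main}, assume {\rm(H5-1)}. Then
\[
\iint_\Omega|J_1(x,DP_{\nu T}\phi_\nu)-J_1(x,Du)|^2\,m\le C\nu^{1/2}.
\]
If $Dm\in L^{r'}(\Omega)$, then also
\[
\iint_\Omega|J_1(x,D\phi_\nu)-J_1(x,Du)|^2\,m\le C\nu^\gamma+C\nu\|Dm\|_{L^{r'}(\Omega)}.
\]
\end{proposition}

\begin{proof}
The supremum in $H=H^{**}$ is attained where $|\xi|^{r'}\le C(1+|p|^r)$. So \eqref{lip} gives
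\[
|H(x+z,p)-H(x,p)|\le C\min\{|z|,1\}(1+|p|^r).
\]
By Young's inequality, $|p|^r\le C(\Gamma_H(x+z,p,\xi)+1+|\xi|^{r'})$. Hence
\[
\Gamma_H(x,p,\xi)\le C\,\Gamma_H(x+z,p,\xi)+C|z|(1+|\xi|^{r'}).
\]
Since $\Gamma_H$ is convex in $p$, Jensen's inequality gives
\[
\iint_\Omega m\,\Gamma_H(x,DP_{\nu T}\phi_\nu,v)\le CI_{\nu0}+C\nu^{1/2}.
\]
The first claim follows from \eqref{three} and (H5-1).

For the second, repeat the proof of Lemma \ref{key} for $(\phi_\nu,\alpha_\nu)$ and $(m,v)$, but with $s(t)\equiv\sigma$. The term $\nu\iint D\phi_\nu\cdot D\zeta$ no longer cancels. By Lemma \ref{apriori} it is at most $C\nu\|Dm\|_{L^{r'}}$ in absolute value. By Fatou's lemma, $z\mapsto\iint_\Omega\mathcal G$ is lower semicontinuous at $0$. Letting $\sigma\to0$, we obtain
\[
\iint_\Omega m\,\Gamma_H(x,D\phi_\nu,v)\le\B_0-\B_\nu+C\nu\|Dm\|_{L^{r'}}.
\]
We conclude by Theorem \ref{main} and (H5-1).
\end{proof}

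Without such a change, \eqref{TZu} fails. In the next theorem $\beta=1$, so \eqref{TZu} would give the bound $C\nu^{1/2}$.

\begin{theorem}\label{example}
Let $d=3$, $q=r=2$, $T=1$ and $\bar u=0$. There is a sequence $\nu\to0$, and for each such $\nu$ there are data $(H,f,\bar m)$, with the following properties. The hypotheses {\rm(H1)--(H4)} and {\rm(H5-1)} hold with $J_1(x,p)=p$. Their constants and $\|\bar m\|_{C^1}$ are bounded independently of $\nu$. Any weak solutions with viscosities $\nu$ and $0$ satisfy
\[
\iint_\Omega|Du_\nu-Du|^2\,m\ge c\,\nu^{2/5}|\log\nu|^{-2}.
\]
\end{theorem}

Weak solutions exist by \cite[Theorem 3.2]{TZ}, which we quote only to show that the statement is not vacuous.

The example has a barrier pierced by narrow channels, which only noiseless players can cross cheaply. Behind it, a small reward gathers those players on a thin set, where $u_\nu$ is steep. The logarithmic profile used there is of the type familiar from perforated domains \cite{CM}.

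\begin{proof}
Let $\theta>0$ be small with $(\pi\theta^4)^{-1}\in\mathbb N$, and put $\nu:=\theta^5$. Constants below do not depend on $\theta$. Write $x=(x_1,y)\in[-\frac12,\frac12]\times\T^2$, and set
\[
X:=20|x_1|\in[0,10],\qquad Y:=y/\theta^4.
\]
Let $\chi_{i,j}$ be a fixed smooth function of $X$ with values in $[0,1]$, equal to $1$ on $[i,j]$ and to $0$ outside $(i-1,j+1)$. We use the conjugate pair
\[
H^\circ(p):=|p_1|+\tfrac12|p|^2,\qquad L(b):=\tfrac12(|b_1|-1)_+^2+\tfrac12|b_y|^2.
\]

{\bf Step 1: a smooth subsolution}. With $S:=\sin^2Y_1+\sin^2Y_2$ and a constant $A\ge1$, put
\[
\Psi:=1+\log\frac3{\theta^2+S}\ge1,\qquad W:=-2\nu\log\Psi,\qquad Z:=-A\nu\cos^2Y_1.
\]
From $\Delta_YS=4-4S$ and $|D_YS|^2\le4S$ we get $\Delta_Y\Psi\le4$. Also $\Psi\le C|\log\nu|$, and $|D_Y^k\Psi|\le C\theta^{-k}$ for $k=1,2,3$. Writing $\Q[U]:=-\nu\Delta_yU+\frac12|D_yU|^2$, we compute
\[
\Q[W]=2\theta^2\frac{\Delta_Y\Psi}\Psi\le8\theta^2,\qquad\Q[Z]=\theta^2\Big(\frac{A^2}2\sin^22Y_1-2A\cos2Y_1\Big).
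\]
Choose $\eps=\eps(A)\in(0,\frac15)$ so that $\Q[Z]\le-A\theta^2$ in the \emph{channels} $\{\operatorname{dist}(Y_1,\pi\Z)\le\eps\}$. Define
\begin{align*}
\psi&:=-9\theta^2(1-t)\chi_{0,5}+\chi_{0,3}W+\chi_{5,6}Z\le0,\\
V(x)&:=\max_{t\in[0,1]}\big(-\partial_t\psi-\nu\Delta\psi+H^\circ(D\psi)\big).
\end{align*}
Since $\Q[\chi U]\le\chi\Q[U]$ for $0\le\chi(x_1)\le1$,
\[
V\le-9\theta^2\chi_{0,5}+\chi_{0,3}\Q[W]+\chi_{5,6}\Q[Z]+e,
\]
where $e$ collects the terms with $x_1$-derivatives. We have $e\le C\nu|\log\nu|$ for $X\in[3,4]$. For $X\in[5,6]$ we have $e\le C_*\theta^2$, with $C_*\ge1$ independent of $A$. Elsewhere $e\le C\nu$. Fix $A:=C_*$. Then
\begin{equation}\label{V}
\begin{gathered}
V=\Q[W]-9\theta^2\ \text{ if }X\le3,\qquad V\le-\tfrac12\theta^2\ \text{ if }X\le4,\\
V=0\ \text{ if }X\ge7,\qquad V\le C\nu\ \text{ in the channels}.
\end{gathered}
\end{equation}
By the bounds on $D_Y^k\Psi$, and since $V_+$ is supported in $\{4\le X\le7\}$, there is a constant $\Lambda$ with
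\begin{equation}\label{DV}
|V|+|\partial_{x_1}V|\le\Lambda,\qquad|D_yV|\le\Lambda\nu^{-1},\qquad|D_yV_+|\le\Lambda\theta^{-2}.
\end{equation}

{\bf Step 2: the data}. Let $B\subset\R^2$ be the disc with center $(0,3\eps)$ and radius $\eps$. For a constant $M$ to be fixed in Step 4, put
\[
\Sigma_0:=\{X\le1,\ Y\in\theta B+\pi\Z^2\},\qquad R:=M\big(\eps\nu-\operatorname{dist}(x,\Sigma_0)\big)_+,\qquad\Sigma:=\{R>0\}.
\]
On $\Sigma$ we have $X\le2$ and $\eps\theta\le\operatorname{dist}(Y,\pi\Z^2)\le5\eps\theta$. Therefore
\begin{equation}\label{thin}
|\Sigma|\le C\theta^2,\qquad|DW|\ge c/|\log\nu|\quad\text{on }\Sigma.
\end{equation}
Define
\[
g(x,a):=\begin{cases}
-\Lambda,&a\le0,\\
V,&0<a\le\nu^{3/2},\\
V_+-R,&\nu^{3/2}<a\le\theta^2,\\
\max_yV_+(x_1,y)-R+(a-6)_+,&a>\theta^2.
\end{cases}
\]
By \eqref{V}, $g$ is nondecreasing in $a$. By \eqref{DV}, $\int_0^a|D_xg|\le C(1+a)$. With $\eta:=\nu^4$, set
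\begin{gather*}
f(x,a):=\Lambda+\eta a+\frac1\eta\int_{a-\eta}^ag(x,a')\,da',\qquad H(p):=\Lambda+\sqrt{p_1^2+\eta^2}+\tfrac12|p|^2,\\
\bar m:=k\chi_{8,10}^4+\nu^2\chi_{0,2}^4\Psi^2,
\end{gather*}
where $k\in[3,5]$ makes the mass equal to $1$.

Then (H1)--(H4) hold with uniform constants, and $\|\bar m\|_{C^1}\le C$. Since $H-\frac12|p|^2$ is convex, (H5-1) holds with $J_1=p$, $J_1^*=DH^*$ and $c_0=\frac12$. The constant $\Lambda$ cancels in $\B$, so every flow satisfies
\begin{equation}\label{Bo}
|\B-\B^\circ|\le C\nu^4\E,\qquad\text{where}\quad\B^\circ(\rho,b):=\iint_\Omega\Big(\rho L(b)+\int_0^\rho g(x,a)\,da\Big).
\end{equation}
All flows used below have $\E\le C$, either by inspection or by Lemma \ref{apriori}.

{\bf Step 3: the viscous solution}. Use $\psi$ as a test function in the equation for $m_\nu$. Since $g\ge V$ for $a>0$ and $\psi(1)\le0$, Fenchel's inequality gives
\[
\B^\circ(m_\nu,v_\nu)\ge\iint_\Omega m_\nu\big(L(v_\nu)+V\big)\ge\int\psi(0)\bar m\ge-9\theta^2\int_{X\le3}\bar m-C\nu^3.
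\]
The last inequality uses $\int\Psi^2\log\Psi\,dy\le C$.

Now consider the stationary $\nu$-flow $(\bar m,b)$ with $b:=-\nu D\bar m/\bar m$ on $\{\bar m>0\}$. On this set $b_y=DW$ for $X<3$, and $b_y=0$ for $X>7$. Also $\bar m(|b_1|-1)_+^2\le\bar m\,b_1^4\le C\nu^4$, and $g(x,a)=V(x)$ for $0<a\le\bar m(x)$. Finally,
\[
\int\Psi^2\big(\tfrac12|DW|^2+\Q[W]\big)dy=2\nu^2\int\big(|D_y\Psi|^2+\Psi\Delta_y\Psi\big)dy=0.
\]
Hence $\B^\circ(\bar m,b)\le-9\theta^2\int_{X\le3}\bar m+C\nu^4$.

Take $\zeta=\bar m$ in \eqref{sub} for $u_\nu$, and use $\bar m\alpha_\nu\le F(x,\bar m)+F^*(x,\alpha_\nu)$. Together with \eqref{Bo}, this gives
\[
\iint_\Omega\bar m\,\Gamma_H(x,Du_\nu,b)\le\B(\bar m,b)-\B_\nu\le C\nu^3.
\]
We have $\Gamma_H(x,p,b)\ge\frac12|p_y-b_y|^2$, and $\bar m\ge\nu^2$ on $\Sigma$. Thus
\begin{equation}\label{visc}
\int_0^1\!\!\int_\Sigma|D_yu_\nu-DW|^2\le C\nu.
\end{equation}

{\bf Step 4: the inviscid solution}. We construct a $0$-flow. From $\bar m$, split off the density $\theta^2$ on the set $\{\frac9{20}\le x_1\le\frac12,\ Y\in B+\pi\Z^2\}$. This part has mass $\mu=c\theta^2$, and the rest of $\bar m$ does not move.
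\begin{itemize}
\item For $t\le\frac12$, the part travels along the channels with velocity $-\frac9{10}e_1$, for which $L=0$.
\item For $\frac12\le t\le\frac34$, each disc is contracted toward its lattice point, by a ratio that decreases linearly from $1$ to $\theta$. The speed is at most $C\theta^4$.
\item For $t\ge\frac34$, the part rests in $\Sigma_0$.
\end{itemize}
The total density is at most $6$. In $\{4\le X\le7\}$ it is at most $\theta^2$ and is supported in the channels, so $g\le C\nu$ there. For $0<a\le6$ we have $g=0$ in $\{X\ge7\}$ and $g\le-R$ in $\{X\le4\}$. So this flow has
\[
\B^\circ\le\mu\big(C\theta^8+C\nu-\tfrac14M\eps\nu\big),
\]
with $C$ independent of $M$. Fix $M$ so that the right side is at most $-\nu\mu$.

Lemma \ref{key}, with $\kappa=\lambda=0$ and $\sigma\to0$, shows that $(m,v)$ minimizes $\B$ among $0$-flows. By \eqref{Bo}, $\B^\circ(m,v)\le-\nu\mu+C\nu^4$. On the other hand, $v_y=D_yu$, and $g\ge(a-6)_+-R-\Lambda\mathbf 1_{\{a\le\nu^{3/2}\}}$ for $a>0$. Therefore
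\[
\frac12\iint_\Omega\big(m|D_yu|^2+(m-6)_+^2\big)+\nu\mu\le C\nu\int_0^1\!\!\int_\Sigma m+C\nu^{3/2}.
\]
Since $\nu^{3/2}=o(\nu\theta^2)$ and $m$ has mass $1$, we conclude that
\begin{equation}\label{inv}
\int_0^1\!\!\int_\Sigma m\ge c\theta^2,\qquad\iint_\Omega\big(m|D_yu|^2+(m-6)_+^2\big)\le C\nu.
\end{equation}

{\bf Step 5: conclusion}. Put $\hat m:=\mathbf 1_\Sigma\min\{m,6\}$. By \eqref{thin}, \eqref{inv} and the Cauchy--Schwarz inequality,
\[
\iint_\Omega\hat m\ge c\theta^2-C\theta\nu^{1/2}\ge\tfrac c2\theta^2.
\]
Then \eqref{thin}, \eqref{visc} and \eqref{inv} give
\begin{align*}
\|Du_\nu-Du\|_{L^2(m)}&\ge\|DW\|_{L^2(\hat m)}-\|D_yu_\nu-DW\|_{L^2(\hat m)}-\|D_yu\|_{L^2(m)}\\
&\ge\frac{c\,\theta}{|\log\nu|}-C\nu^{1/2}.
\end{align*}
Since $\theta=\nu^{1/5}$, the theorem follows.
\end{proof}

\section{Open problems}\label{S5}

\begin{enumerate}
\item Is there a single choice of data, independent of $\nu$, for which \eqref{TZu} fails with every constant? One would like to place copies of our example side by side, but we have not controlled their interaction.
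\item The coupling in Theorem \ref{example} is rough in $x$ at low densities and is only weakly monotone. Does \eqref{TZu} hold for $H=|p|^r$ and $f=m^{q-1}$, for all $q,r>1$?
\item Are the exponents in Theorem \ref{main} optimal?
\end{enumerate}

\end{document}
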